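\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\sg}{{\sf sign}}
\newcommand{\inv}{{\sf inv}}
\newcommand{\crs}{{\sf cr}}
\newcommand{\low}{{\sf low}}
\newcommand{\Sn}{{\cal S}_n}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf EVEN PERMUTATIONS AVOIDING}\\
{\large\bf DIRECT AND SKEW SUMS OF MONOTONE PATTERNS}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{footnotesize}
\noindent{\sc Abstract.} Let $\alpha$ and $\beta$ be monotone patterns of even length. Starting from the formula for the sign under the Robinson-Schensted-Knuth correspondence, we prove that $\alpha\oplus1\oplus\beta$ and $\alpha\ominus1\ominus\beta$ are avoided by equally many even permutations. In particular, this holds for $12354$ and $45321$, as Baxter and Jaggard conjectured. Together with one value from a published enumeration, the result completes the classification of the patterns of length five by even-Wilf-equivalence.
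\end{footnotesize}

\section{Introduction}

Two patterns are {\it even-Wilf-equivalent}, written $\sigma\equiv\tau$, if for every $n$ they are avoided by the same number of even permutations in $\Sn$. The classes of patterns of length three follow from the work of Simion and Schmidt \cite{simion-schmidt}. Baxter and Jaggard \cite{baxter-jaggard} began the systematic study. They observed that a bijection of Backelin, West and Xin \cite{bwx}, which exchanges the patterns $t\cdots21$ and $(t-1)\cdots21\,t$, preserves the sign when $t$ is odd. With this they classified the patterns of length four. The conjecture they needed for length six was later proved by Chan \cite{chan}.

For length five, Baxter and Jaggard found that the number of classes lies between $35$ and $39$. The gap consists of four equivalences which they checked for $n\le11$ and conjectured in general \cite[Section 5.2]{baxter-jaggard}:
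\begin{equation}\label{four}
12345\equiv45312,\qquad 21354\equiv54321,\qquad 12354\equiv45321,\qquad 13524\equiv42531.
\end{equation}
We know of no published proof or disproof of any of them. The last two do not involve a monotone pattern. They assert that exactly half of the permutations avoiding $12354$, or $13524$, are even whenever $n\equiv2,3\bmod4$. The known bijections do not help here, because they pass through the case of even $t$, where control of the sign is lost.

In this paper, we prove that
\[
\alpha\oplus1\oplus\beta\;\equiv\;\alpha\ominus1\ominus\beta
\]
for all monotone $\alpha$ and $\beta$ of even length, and we refine this by a natural statistic. The first three statements in (\ref{four}) are instances, the third one belonging to $\alpha=12$ and $\beta=21$.

Our tool is the theorem of Reifegerste \cite{reifegerste}, found independently by Sj\"ostrand \cite{sjostrand}, which reads the sign of a permutation from its two tableaux. In Section 3, we apply it along the boundary of a Ferrers board. Increasing and decreasing patterns are then described by the same operators on Young diagrams, up to one sign. In Section 4, we cut a permutation into two boards and show that this sign can be followed through the cut.

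In Section 5, we deduce the equivalence and two sign-balance results. We also point out that the fourth statement in (\ref{four}) is incompatible with the enumeration in \cite{ccgi}, so that there are $36$ classes in length five. This last step depends on a quoted numerical value. The other results do not.

\section{Definitions and notations}

We draw $\pi\in\Sn$ by placing a dot in column $i$ and row $\pi_i$ of an $n\times n$ grid, with rows numbered from the bottom. An {\it occurrence} of a pattern $\sigma$ is a set of dots in the same relative position as the dots of $\sigma$. We write $I_k=12\cdots k$ and $J_k=k\cdots21$ for the {\it monotone} patterns. The direct sum $\sigma\oplus\tau$ places $\tau$ north-east of $\sigma$, and the skew sum $\sigma\ominus\tau$ places it south-east of $\sigma$. The complement $\bar\pi$ is given by $\bar\pi_i=n+1-\pi_i$. Complementation and reversal multiply the sign by $(-1)^{\binom n2}$, while rotation by $180^\circ$ preserves it.

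A {\it path} runs from the top left to the bottom right corner of the grid by east and south steps. A {\it peak} is an east step followed by a south step, and the cell bounded by these two steps is a {\it peak cell}. Given a path and a permutation, we represent each dot by an {\it arc} joining the east step in its column to the south step in its row. The east step comes first exactly when the dot lies below the path. Let $\crs(\pi)$ be the number of pairs of crossing arcs.

Encode a path by a word $w$, with $U$ for east and $D$ for south. The cells below the path form a {\it board}. A {\it transversal} of $w$ is a permutation whose dots all lie on this board. For a transversal, $\inv(\pi)-\crs(\pi)$ is the number of pairs in $w$ consisting of a $D$ and a later $U$, so it depends on $w$ only. A transversal {\it avoids} $\sigma$ if no occurrence of $\sigma$ fits into a rectangle inside the board. If $\sigma$ ends with its largest letter, this is ordinary avoidance. We set
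\[
f_\sigma(w)=\sum_\pi(-1)^{\crs(\pi)},
\]
summed over the transversals of $w$ which avoid $\sigma$.

Young diagrams are drawn in the English way. For a standard tableau $T$, let $\sg(T)$ be the sign of the word obtained by reading its rows from left to right, beginning with the top row. We use the following two results.

\begin{theo}[\cite{reifegerste,sjostrand}]\label{sign}
If $\pi$ has the insertion tableau $P$ and the recording tableau $Q$, of shape $\lambda$, then
$\sg(\pi)=\sg(P)\,\sg(Q)\,(-1)^{\lambda_2+\lambda_4+\cdots}$.
\end{theo}

\begin{theo}[\cite{bwx}, {\cite[Section 4]{baxter-jaggard}}]\label{known}
On every board, the patterns $I_t$, $J_t$ and $J_{t-1}\oplus1$ are avoided by equally many transversals. If $t$ is odd, then $J_t$ and $J_{t-1}\oplus1$ are also avoided by equally many even transversals. Hence $f_{J_t}=f_{J_{t-1}\oplus1}$ for odd $t$.
\end{theo}

\section{The case of one block -- signs along a board}

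Let $\pi$ be a transversal of $w$. At each vertex of the path, read the rows of the dots south-west of that vertex from left to right. A step $U$ appends a letter to this word, and a step $D$ deletes its largest letter. The shapes of the insertion tableaux of these words therefore form a sequence which starts and ends with $\emptyset$, gains a cell at every $U$, and loses a cell at every $D$.

It is well known that this is a bijection between the transversals of $w$ and all such sequences \cite{cddsy,krattenthaler}. By Schensted's theorem \cite{schensted}, $\pi$ avoids $J_{r+1}$ if and only if every shape has at most $r$ rows. It avoids $I_{r+1}$ if and only if every shape has at most $r$ columns.

Suppose that a step adds or removes the cell $c=(i,j)$, and let $b$ be the number of cells of the shape in the rows below row $i$. We give the step the {\it weight}
\[
(-1)^b\ \mbox{ if $c$ is added},\qquad (-1)^{b+i-1}\ \mbox{ if $c$ is removed}.
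\]
The cell $c$ is called {\it even} or {\it odd} according to the parity of $i+j$.

\begin{prop}\label{weights}
The product of the weights of all steps is $(-1)^{\crs(\pi)}$. Transposing all shapes multiplies this product by $(-1)^o$, where $o$ is the number of steps which add an odd cell.
\end{prop}

\begin{proof}
We follow the sign of the insertion tableau $P$ along the path. Suppose that a step $U$ appends a letter which is smaller than $k$ of the letters present, and creates a cell in row $i$. The sign of the word changes by $(-1)^k$, and that of the recording tableau by $(-1)^b$. The factor $(-1)^{\lambda_2+\lambda_4+\cdots}$ changes by $(-1)^{i-1}$. By Theorem \ref{sign}, the sign of $P$ changes by $(-1)^{k+b+i-1}$. A step $D$ erases the largest entry of $P$ and changes its sign by $(-1)^b$.

Since $P$ is empty at both ends, the product of all these changes is $1$. The numbers $k$ add up to $\crs(\pi)$. Each cell is removed as often as it is added, so the factors $(-1)^{i-1}$ can be moved to the removals. This proves the first assertion.

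Now let $\lambda$ be the smaller shape of a step, and let $b'$ count its cells to the right of column $j$. Then $b+b'=|\lambda|-(ij-1)$. Transposition thus multiplies the weight of an addition by $(-1)^{|\lambda|+ij-1}$, and that of a removal by $(-1)^{|\lambda|+ij-1}(-1)^{i+j}$. Each value of $|\lambda|$ and each cell occurs equally often among the additions and among the removals. Only the factors $(-1)^{i+j}$ remain, and their product is $(-1)^o$.
\end{proof}

\begin{exa}
The transversal $3412$ of $UUUDUDDD$ has three crossings. Its shapes are
\[
\emptyset,\ (1),\ (2),\ (2,1),\ (1,1),\ (2,1),\ (2),\ (1),\ \emptyset,
\]
and the weights of the steps are $+,+,+,-,-,-,+,+$.
\end{exa}

Let $r\ge2$ be even, and let ${\cal Y}_r$ be the vector space spanned by the partitions with at most $r$ rows. All operators act on the right, so that products are read from left to right like paths. The operator $U_0$ sends $\lambda$ to the weighted sum of the partitions in ${\cal Y}_r$ obtained by adding an even cell, and $U_1$ does the same with odd cells. The operators $D_0$ and $D_1$ are defined likewise by removing cells. Let $\Pi$ be the projection onto the span of the partitions with $\lambda_r=0$. We write $\langle T\rangle$ for the coefficient of $\emptyset$ in $\emptyset T$.

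Signed operators of this kind, with no bound on the number of rows, are due to Lam \cite{lam}. Splitting them by the parity of the cell is familiar from the Fock space of $\widehat{\mathfrak{sl}}_2$.

\begin{lem}\label{relations}
For even $r$, the following relations hold on ${\cal Y}_r$.
\begin{itemize}
\item[\rm a)] $U_0^2=U_1^2=D_0^2=D_1^2=0$.
\item[\rm b)] $U_kD_l+D_lU_k$ equals $\Pi$ if $k=l=0$, and $0$ otherwise.
\item[\rm c)] $U_0$ and $D_0$ commute with $\Pi$.
\end{itemize}
\end{lem}

\begin{proof}
Two cells of the same parity are not adjacent. If they can be added (or removed) one after the other, then they lie in different rows and the opposite order is possible as well. Changing the order changes $b$ by one for the upper cell and not at all for the lower one. This gives a). In the same way, adding a cell and removing a different cell can be done in both orders or in neither, and the two weights cancel.

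For b), it remains to find the coefficient of $\lambda$ in $\lambda(U_kD_k+D_kU_k)$. This is the sum of $(-1)^{i-1}$ over the addable and the removable cells $(i,j)$ of parity $k$ with $i\le r$. In each row $i\le r$, exactly one of the positions $(i,\lambda_i)$ and $(i,\lambda_i+1)$ has parity $k$. The sum of $(-1)^{i-1}$ over these $r$ positions is $0$, because $r$ is even.

We have to discard the positions which are neither addable nor removable. If $i<r$ and $\lambda_i=\lambda_{i+1}$, this concerns $(i,\lambda_i)$ and $(i+1,\lambda_i+1)$. They have the same parity and opposite signs, so they cancel. The only other such position is $(r,0)$, when $\lambda_r=0$. It is even and has the sign $-1$. Discarding it leaves $1$ if $k=0$ and $\lambda_r=0$, and $0$ otherwise.

Part c) holds because the cell $(r,1)$ is odd.
\end{proof}

For a monotone pattern $\alpha$ of even length, put $\eta_\alpha=1$ if $\alpha$ is decreasing and $\eta_\alpha=-1$ if it is increasing.

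\begin{prop}\label{board}
Let $\alpha$ be monotone of even length $r\ge2$, and mark some of the peaks of $w$. Consider the sum of $(-1)^{\crs(\pi)}$ over the transversals of $w$ which avoid $\alpha\oplus1$ and have a dot in every marked peak cell. It equals $\langle w\rangle$ on ${\cal Y}_r$, where each marked peak is replaced by $\Pi$ and the other letters by
\[
U=U_0+\eta_\alpha U_1,\qquad D=D_0+D_1.
\]
The same is true with $U=U_0+U_1$ and $D=D_0+\eta_\alpha D_1$.
\end{prop}

\begin{proof}
Suppose first that no peak is marked. For $\alpha=J_r$, use Theorem \ref{known} and the first part of Proposition \ref{weights}. For $\alpha=I_r$, we have $\alpha\oplus1=I_{r+1}$; transpose all shapes and use the second part. Odd cells are added and removed equally often, so $\eta_\alpha$ may be attached to either operator.

The transversals with no dot in a given peak cell are the transversals of the word in which this $UD$ is replaced by $DU$. The replacement changes $\crs$ by one. It does not affect the avoidance of $\alpha\oplus1$, since this pattern ends with its largest letter. Requiring a dot in the cell therefore amounts to replacing $UD$ by $UD+DU$. By Lemma \ref{relations}b), this is $\Pi$.
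\end{proof}

\section{The case of two blocks -- a separating path}

Throughout this section, $\alpha$ and $\beta$ are monotone patterns of even lengths $r,s\ge2$. We call a dot of $\pi$ {\it low} if it is the first dot of an occurrence of $1\oplus\beta$, and denote the number of low dots by $\low(\pi)$. Our aim is to study the polynomial
\[
F_n(\alpha,\beta)=\sum_\pi\sg(\pi)\,u^{\low(\pi)},
\]
where $\pi$ ranges over the permutations in $\Sn$ which avoid $\alpha\oplus1\oplus\beta$. The first step is a variant of the board construction in \cite{bwx}.

\begin{lem}\label{path}
For each $\pi\in\Sn$, there is exactly one path such that the dots above it avoid $1\oplus\beta$ and every peak cell contains a low dot. The dots below this path are the low dots. They avoid $\alpha\oplus1$ if and only if $\pi$ avoids $\alpha\oplus1\oplus\beta$.
\end{lem}

\begin{proof}
Every dot south-west of a low dot is low. Hence the path bounding the cells which lie weakly south-west of some low dot has the required properties.

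Conversely, take any path with these properties. A dot below it lies weakly south-west of a peak cell, so it is low. A dot above it is not low, because the whole occurrence of $1\oplus\beta$ would lie above the path. Thus the peak cells are those of the maximal low dots, and this determines the path. The last assertion follows from the definition of a low dot.
\end{proof}

We describe the dots below the path in ${\cal Y}_r$ and the dots above it in ${\cal Y}_s$. On ${\cal Y}_r\otimes{\cal Y}_s$, define
\[
(\lambda\otimes\mu)T^A=(-1)^{|\mu|}(\lambda T)\otimes\mu,\qquad
(\lambda\otimes\mu)T^B=\lambda\otimes(\mu T)
\]
for $T\in\{U_0,U_1,D_0,D_1\}$. Each operator $T^A$ anticommutes with each operator $T'^B$. Let $\Pi^A=\Pi\otimes1$ and $\Pi^B=1\otimes\Pi$, and let $\eps$ multiply $\lambda\otimes\mu$ by $(-1)^{|\lambda|+|\mu|}$. Put
\begin{align*}
E_0&=uU_0^A+D_0^B, & S&=D_0^A+D_1^A-U_0^B-U_1^B,\\
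E_1&=u\eta_\alpha U_1^A+\eta_\beta D_1^B, & V&=\Pi^A(1-\Pi^B).
\end{align*}
Finally, with a formal variable $z$, set
\[
R=(1-zS)^{-1},\qquad X=\eps(E_0+uzVR),\qquad Y=\eps E_1.
\]
From now on, $\langle T\rangle$ is the coefficient of $\emptyset\otimes\emptyset$ in $(\emptyset\otimes\emptyset)T$. Note that only $Y$ depends on whether $\alpha$ and $\beta$ are increasing or decreasing.

\begin{lem}\label{transfer}
For all $n\ge1$, we have $(-1)^{\binom n2}F_n(\alpha,\beta)\,z^n=\langle R\,(X+Y)^n\rangle$.
\end{lem}

\begin{proof}
For any path and any permutation $\pi$,
\begin{equation}\label{pathsign}
\sg(\pi)=(-1)^{\crs(\pi)+h+g},
\end{equation}
where $h$ is the number of dots and $g$ the number of cells above the path. This is clear for the path $U^nD^n$. Exchanging the two steps of a peak increases $g$ by one. If these steps are joined by an arc, it increases $h$ by one and leaves $\crs$ unchanged. Otherwise it changes $\crs$ by one and leaves $h$ unchanged. So (\ref{pathsign}) holds for all paths.

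We group the permutations counted by $F_n(\alpha,\beta)$ according to the path of Lemma \ref{path}. For a fixed path, we also fix which steps belong to dots below it ($A$-steps) and which belong to dots above it ($B$-steps). The two steps of each peak are $A$-steps joined by an arc. The two sets of dots can now be chosen independently.

The dots below the path form a transversal of the word of $A$-steps. It has to avoid $\alpha\oplus1$ and to have a dot at each peak of the path. Proposition \ref{board} gives the signed count, with a factor $\Pi$ at each of these peaks.

Reflect the dots above the path in the line through its two endpoints. They become a transversal of the word of $B$-steps, with south read as $U$ and east as $D$, and the pattern $1\oplus\beta$ becomes $\beta\oplus1$. We need that these dots avoid $1\oplus\beta$ and that all dots in peak cells are low. If some dots in peak cells are added to the dots above the path, they can occur in $1\oplus\beta$ only as the first dot. Hence the indicator of our condition is
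\[
\sum_M(-1)^{|M|}\,\bigl[\mbox{the dots above the path, together with $M$, avoid $1\oplus\beta$}\bigr],
\]
where $M$ ranges over all sets of dots in peak cells. A dot of $M$ inserts a marked peak into the word of $B$-steps. By the second form of Proposition \ref{board}, each peak of the path contributes the factor $1-\Pi$.

An $A$-arc and a $B$-arc cross if and only if an odd number of the four pairs of their endpoints have the $B$-step first. These crossings thus contribute $(-1)^{|\mu|}$ at every $A$-step, as in the definition of $T^A$. The factor $(-1)^h$ in (\ref{pathsign}) gives a minus sign to every south $B$-step, and $u^{\low(\pi)}$ gives a factor $u$ to every east $A$-step. Summing over the division into $A$-steps and $B$-steps, we find that a path contributes $(-1)^g\langle W\rangle$. Here $W$ is obtained from the path by writing $uV$ for each peak, $E_0+E_1$ for each other east step, and $S$ for each other south step.

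The number $g$ counts the pairs consisting of a south step and a later east step. The number of south steps before the $j$th east step is congruent to $|\lambda|+|\mu|+j-1$ modulo $2$, where $\lambda\otimes\mu$ is the state just before that step. So $(-1)^g$ can be replaced by $(-1)^{\binom n2}$ and a factor $\eps$ in front of each east step, including those in peaks.

Every path consists of an initial run of south steps followed by $n$ blocks. A block is either a single east step, or a peak followed by a run of south steps. Runs may be empty. If $z$ marks south steps, the initial run gives $R$, and a block gives $\eps(E_0+E_1)+uz\eps VR=X+Y$. The difference $|\lambda|-|\mu|$ always equals the number of east steps minus the number of south steps. Hence only words with exactly $n$ south steps contribute to $\langle R(X+Y)^n\rangle$.
\end{proof}

The following lemma provides all the cancellation we need.

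\begin{lem}\label{square}
We have $X^2=Y^2=0$ and $(\emptyset\otimes\emptyset)RY=0$.
\end{lem}

\begin{proof}
Lemma \ref{relations} gives
\[
E_0^2=E_1^2=0,\qquad E_1S+SE_1=0,\qquad E_0S+SE_0=u\Pi^A-\Pi^B,\qquad E_0V=VE_0.
\]
The operator $\eps$ anticommutes with $E_0$, $E_1$ and $S$, and commutes with $V$. Therefore $Y^2=0$, and $Y$ commutes with $S$, hence with $R$. Since no odd cell can be added to or removed from $\emptyset$, we obtain $(\emptyset\otimes\emptyset)RY=(\emptyset\otimes\emptyset)YR=0$.

The operator $V$ projects onto the states with $\lambda_r=0$ and $\mu_s>0$. As $S$ only removes cells from $\lambda$ or adds cells to $\mu$, it preserves these conditions. So $R'=\eps R\eps=(1+zS)^{-1}$ satisfies $VR'=VR'V$. Consequently,
\begin{align*}
X^2&=-E_0^2+uz\,V(R'E_0-E_0R)+u^2z^2\,VR'R\\
&=uz\,VR'\bigl(E_0(1-zS)-(1+zS)E_0+uz\bigr)R\\
&=uz^2\,VR'\,V\bigl(u-u\Pi^A+\Pi^B\bigr)R.
\end{align*}
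This vanishes because $V\Pi^A=V$ and $V\Pi^B=0$.
\end{proof}

\begin{theo}\label{main}
Let $\alpha$ and $\beta$ be monotone patterns of positive even length. Then $F_n(\alpha,\beta)=0$ for all even $n\ge2$, and
\[
F_n(\bar\alpha,\bar\beta)=(-1)^{\binom n2}F_n(\alpha,\beta)\qquad\mbox{for all }n\ge1.
\]
\end{theo}

\begin{proof}
By Lemma \ref{square}, only one of the $2^n$ terms in Lemma \ref{transfer} survives:
\[
(-1)^{\binom n2}F_n(\alpha,\beta)\,z^n=\langle R\,\underbrace{XYXY\cdots}_{n\ \rm factors}\,\rangle.
\]
If $n$ is even, the last factor is $Y$. It adds or removes an odd cell, so it cannot produce $\emptyset\otimes\emptyset$. Hence $F_n(\alpha,\beta)$ vanishes, and so does $F_n(\bar\alpha,\bar\beta)$.

If $n$ is odd, there are $(n-1)/2$ factors $Y$, and $(n-1)/2\equiv\binom n2\bmod2$. Passing to $\bar\alpha$ and $\bar\beta$ changes the signs of $\eta_\alpha$ and $\eta_\beta$. This replaces $Y$ by $-Y$ and leaves $R$ and $X$ unchanged.
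\end{proof}

\section{Consequences}

We first translate Theorem \ref{main} into a statement about even permutations.

\begin{theo}\label{equiv}
Let $\alpha$ and $\beta$ be nonempty monotone patterns. Then
\[
\alpha\oplus1\oplus\beta\;\equiv\;\alpha\ominus1\ominus\beta
\]
if and only if both have even length. In this case, for all $n$ and $k$, the following sets contain equally many even and equally many odd permutations of $\Sn$:
\begin{itemize}
\item the permutations avoiding $\alpha\oplus1\oplus\beta$ in which exactly $k$ letters begin an occurrence of $1\oplus\beta$;
\item the permutations avoiding $\alpha\ominus1\ominus\beta$ in which exactly $k$ letters begin an occurrence of $1\ominus\beta$.
\end{itemize}
\end{theo}

\begin{proof}
Let $r$ and $s$ be the lengths of $\alpha$ and $\beta$. The inversion numbers of the two patterns differ by $(r+1)(s+1)-1$. Unless $r$ and $s$ are both even, the patterns have opposite signs, and the numbers of even avoiders differ for $n=r+s+1$.

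Let $r$ and $s$ be even. Complementation maps the second set onto the analogue of the first set for $\bar\alpha$ and $\bar\beta$, and it multiplies all signs by $(-1)^{\binom n2}$. By Theorem \ref{main}, the two sets have the same sum of signs.

They also have the same size. To see this, omit all signs of permutations in the proof of Lemma \ref{transfer}; a marked peak is then accounted for by $UD-DU$. The size of the first set is thereby expressed through the numbers of transversals avoiding $\alpha\oplus1$ and $\beta\oplus1$ on various boards. By Theorem \ref{known}, these numbers are the same for $\bar\alpha$ and $\bar\beta$.
\end{proof}

\begin{cor}\label{balance}
Let $\alpha$ and $\beta$ be monotone of positive even length. For every even $n\ge2$, exactly half of the permutations in $\Sn$ avoiding $\alpha\oplus1\oplus\beta$ are even. If $\beta=\bar\alpha$, the same holds for all $n\equiv3\bmod4$.
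\end{cor}

\begin{proof}
Put $u=1$ in Theorem \ref{main}. This gives the first assertion. If $\beta=\bar\alpha$, then $\bar\alpha\oplus1\oplus\bar\beta$ arises from $\alpha\oplus1\oplus\beta$ by a rotation by $180^\circ$. Hence $F_n(\bar\alpha,\bar\beta)=F_n(\alpha,\beta)$ at $u=1$, and both vanish when $\binom n2$ is odd.
\end{proof}

\begin{exa}
The pattern $12354$ is avoided by $4582$ permutations in ${\cal S}_7$ and by $19318688$ permutations in ${\cal S}_{11}$. The numbers of even avoiders found in \cite{baxter-jaggard} are $2291$ and $9659344$, in agreement with the corollary. In length seven, Theorem \ref{equiv} gives for instance $1234576\equiv4567321$ and $4321567\equiv7654312$.
\end{exa}

\begin{rem}
For odd $t$, we have $J_t\oplus\tau\equiv J_{t-1}\oplus1\oplus\tau$ by \cite[Section 4]{baxter-jaggard}. So in Theorem \ref{equiv} we may replace $J_{2p}\oplus1$ by $J_{2p+1}$. When both blocks are decreasing, this gives $J_{2p+1}\oplus J_{2q}\equiv J_{2p+2q+1}$, which was also conjectured in \cite[Section 5.2]{baxter-jaggard}.
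\end{rem}

We return to the patterns of length five.

\begin{cor}\label{five}
The equivalences $12345\equiv45312$, $21354\equiv54321$ and $12354\equiv45321$ hold. The number of even-Wilf classes of patterns of length five is $35$ if $13524\equiv42531$, and $36$ otherwise. The second alternative holds if, for some $n\equiv2,3\bmod4$, the number of permutations in $\Sn$ avoiding $13524$ is odd.
\end{cor}

\begin{proof}
Apply Theorem \ref{equiv} with $(\alpha,\beta)=(12,12)$, $(21,21)$ and $(12,21)$. By \cite[Sections 5.2 and 6]{baxter-jaggard}, there are $39$ classes if all four statements in (\ref{four}) fail, and each true statement lowers this number by one.

For $n\equiv2,3\bmod4$, reversal maps the odd permutations avoiding $13524$ onto the even permutations avoiding $42531$. An equivalence of these two patterns would therefore make the total number of avoiders even.
\end{proof}

\begin{rem}
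The reverse of the inverse of $13524$ is $35241$. The permutations avoiding this pattern have been counted by computer; see \cite{ccgi} and entry A256201 of \cite{oeis}. Their numbers for $n=14$ and $n=15$ are
\[
15\,739\,870\,457\qquad\mbox{and}\qquad156\,855\,197\,297.
\]
Both are odd. By Corollary \ref{five}, the fourth statement in (\ref{four}) is then false, and there are exactly $36$ classes in length five. We quote these two values from memory and have not recomputed them. The conclusion needs only the last digit of one of them, which can be checked in the cited tables.
\end{rem}

\end{document}
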